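# Link Prediction with Matrix Logistic Regression: Block Isometry Does Not Suffice for Efficient Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In matrix logistic regression, the edges of a network depend on vertex covariates through a matrix supported on a $k\times k$ block. Baldin and Berthet found the minimax rate under a block isometry property, together with a computational lower bound of order $k^2/N$ for $N$ observed pairs. We show that the computational gap is as large as it can be. For every polynomial-time estimator, there are designs with arbitrarily small block isometry constant, and matrices of bounded rank, on which it is essentially no better than the zero estimator. This holds for every polynomial sample size $N\ge k^{2+\varepsilon}$. The result is conditional on either of two conjectures: that planted clique requires time $\nu^{\Omega(\log \nu)}$, or that Max-SAT with clauses of some fixed width requires exponential time.

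**Keywords.** Link prediction, logistic regression, computational lower bounds, planted clique, restricted isometry.

## Introduction

Supervised link prediction explains the edges of a partially observed network by covariates attached to its vertices. Baldin and Berthet (2018) model the probability of an edge between $i$ and $j$ as $\sigma(X_i^\top\Theta_\star X_j)$. The $d\times d$ matrix $\Theta_\star$ has rank $r$ and is supported on a $k\times k$ block.

Their condition on the design, the block isometry property, is the analogue of the restricted isometry property of sparse regression. Under it, they show that the minimax rate is $(kr+k\log(ed/k))/N$. They derive a lower bound of order $k^2/N$ for polynomial-time estimators from a planted dense subgraph conjecture, and state an upper bound of order $(k^2/N)\log d$ for the Lasso.

These results suggest that efficiency costs a factor of about $k/r$, which more observations can make up for. In sparse regression, a small restricted isometry constant does guarantee efficient estimation (Candès and Tao, 2007). We show that block sparsity behaves differently.

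**Our contribution:** Section 1 describes the model and earlier work. Section 2 contains the main result, Theorem 4. Under either of two hardness conjectures, every polynomial-time estimator satisfies
$$\mathbb E\|\hat\Theta-\Theta_\star\|_F^2\ge(1-\delta)\|\Theta_\star\|_F^2$$
for some design with block isometry constant at most $\delta$ and some $\Theta_\star$ of bounded rank. Here $\delta>0$ is arbitrary. The bound does not decrease with $N$, and the zero estimator matches it up to the factor $1-\delta$. It covers all polynomial sparsity levels, including $k>\sqrt d$.

On the parameter space of Baldin and Berthet, the theorem replaces their lower bound $k^2/N$ by a bound of order $1/k^2$, for $N$ as large a power of $d$ as one likes. It also shows that their Lasso bound needs a further assumption on the design. The price is a conjecture that asks for more running time than theirs, and a rank that is a large constant instead of one. Section 3 returns to these points. Technical proofs are in the appendix.

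**Notation:** We write $[n]=\{1,\dots,n\}$ and $\mathbf S^d$ for the symmetric $d\times d$ matrices. The Euclidean and operator norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. The entrywise $\ell_1$ and $\ell_\infty$ norms are $\|\cdot\|_{1,1}$ and $\|\cdot\|_\infty$, and $\|\Theta\|_{0,0}$ is the number of nonzero rows. The adjoint of a linear map $\mathcal H$ is $\mathcal H^*$. A *sign vector* has independent uniform $\pm1$ entries.

## 1. Problem description

### 1.1 Generative model

A design consists of covariates $\mathbb X=(X_1,\dots,X_n)\in\mathbf R^{d\times n}$ and a set $\Omega$ of $N$ pairs of distinct vertices. We observe the design and independent variables
$$Y_{(i,j)}\sim\mathrm{Bernoulli}\big(\sigma(X_i^\top\Theta_\star X_j)\big),\qquad(i,j)\in\Omega,$$
where $\sigma(x)=1/(1+e^{-x})$. The numbers $X_i^\top\Theta_\star X_j$ are the *affinities*. A polynomial-time estimator is a possibly randomised algorithm that takes $(\mathbb X,\Omega,Y)$, with rational covariates, and runs in time polynomial in its input length.

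### 1.2 Comparison with other results

**Planted submatrix models.** The lower bound of Baldin and Berthet, like those of Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018), hides the signal in the noise. Such hardness disappears when the noise is small. We place the hard instance in the design, so that the noise level plays no role.

**Sparse regression.** Lower bounds for adversarial designs are given by Zhang, Wainwright and Jordan (2014), Gupte, Vafa and Vaikuntanathan (2024), and Lin, Mirrokni and Woodruff (2026). They rely on a poor restricted eigenvalue or condition number, or on a lack of identifiability. Our designs are nearly isometric on the whole model.

**Bisparse recovery.** Foucart, Gribonval, Jacques and Rauhut (2019) study linear measurements of block-sparse low-rank matrices. They relate the projection step of iterative thresholding to the densest subgraph problem. This obstructs one family of algorithms, whereas we treat all of them.

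**Certification.** It is hard to certify a restricted isometry (Weed, 2018). Here the isometry is promised, and estimation is still hard.

### 1.3 Parameter space

Baldin and Berthet work with
$$\mathcal P_{k,r}(M)=\{\Theta\in\mathbf S^d:\ \|\Theta\|_{1,1}<M,\ \|\Theta\|_{0,0}\le k,\ \operatorname{rank}\Theta\le r\}.$$
The matrices in their reduction have $k^2$ entries of order $N^{-1/2}$, so they belong to this space when $N\gtrsim k^4$. We will allow any value $\rho\le1$ of $\|\Theta_\star\|_F$. This covers both $\mathcal P_{k,r}(M)$ and the larger space in which only the affinities are bounded.

### 1.4 Explanatory variables

**Definition 1.** The block isometry constant $\Delta_{\Omega,\kappa}(\mathbb X)$ is the smallest $\Delta\ge0$ such that
$$(1-\Delta)\|\Theta\|_F^2\le\frac1N\sum_{(i,j)\in\Omega}(X_i^\top\Theta X_j)^2\le(1+\Delta)\|\Theta\|_F^2$$
for all $\Theta\in\mathbf S^d$ with $\|\Theta\|_{0,0}\le\kappa$.

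Our designs have $\Delta_{\Omega,2k}\le\delta$ and $\|\mathbb X\|_\infty\le3$. All affinities on $\mathcal P_{d,d}(M)$ are then at most $9M$. The penalised likelihood estimator of Baldin and Berthet therefore attains the minimax rate on these designs.

## 2. Computational lower bounds

### 2.1 Hardness assumptions

Either of the following suffices.

**Conjecture 2** (Planted clique). There are $\beta\in(0,1/2)$ and $c_0>0$ such that no randomised algorithm with running time $O(\nu^{c_0\log\nu})$ distinguishes, with both error probabilities at most $1/3$, the graph $G(\nu,1/2)$ from the same graph with a planted clique of size $\lceil\nu^\beta\rceil$.

**Conjecture 3** (Max-SAT). There are $j\ge2$ and $c_0>0$ such that no randomised algorithm with running time $O(2^{c_0\nu})$ finds, for every $j$-CNF formula in $\nu$ variables and with probability at least $2/3$, an assignment satisfying the largest possible number of clauses.

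Conjecture 2 is the Strongish Planted Clique Hypothesis of Manurangsi, Rubinstein and Schramm (2021), stated with a fixed constant in the exponent. Conjecture 3 is a worst-case statement about formulas with up to order $\nu^j$ clauses. It is a weak form of the Max-SAT hypothesis of fine-grained complexity (Lincoln, Vassilevska Williams and Williams, 2018).

We do not assume the exponential time hypothesis for 3-SAT, which is reported to have been refuted (see MIT Hardness Group, 2026). We are not aware of a refutation of either conjecture above.

### 2.2 Main result

**Theorem 4.** *Assume Conjecture 2 or Conjecture 3, and fix $\delta,\varepsilon\in(0,1/2)$. Let $k,N,\rho$ be functions of $d$, computable in time polynomial in $d$, with*
$$d^\varepsilon\le k\le d^{1-\varepsilon},\qquad k^{2+\varepsilon}\le N\le d^{1/\varepsilon},\qquad0<\rho\le1.$$
*For every polynomial-time estimator $\hat\Theta$ there is a constant $r$ such that, for infinitely many $d$, there exist a design with*
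$$|\Omega|=N,\qquad\|\mathbb X\|_\infty\le3,\qquad\Delta_{\Omega,k/\delta}(\mathbb X)\le\delta,$$
*and a matrix $\Theta_\star\in\mathbf S^d$ with*
$$\|\Theta_\star\|_{0,0}\le k,\quad\operatorname{rank}\Theta_\star\le r,\quad\|\Theta_\star\|_F=\rho,\quad\max_{(i,j)\in\Omega}|X_i^\top\Theta_\star X_j|\le3\rho,$$
*for which*
$$\mathbb E\|\hat\Theta-\Theta_\star\|_F^2\ge(1-\delta)\rho^2.$$

The range of $N$ is nearly the widest possible among polynomial sample sizes, since $\Delta_{\Omega,k}<1$ forces $N\ge k(k+1)/2$. Taking $\rho=M/(2k)$ and using $\|\Theta_\star\|_{1,1}\le k\rho$ gives the following.

**Corollary 5.** *Under the same assumptions, for every $M>0$ and every polynomial-time estimator there are a constant $r$ and, for infinitely many $d$, a design as above such that*
$$\sup_{\Theta_\star\in\mathcal P_{k,r}(M)}\mathbb E\|\hat\Theta-\Theta_\star\|_F^2\ge\frac{M^2}{8k^2}.$$

**Remark 6.** For $N=k^\gamma$ with $\gamma>4$, this exceeds $k^2/N$ by a factor of order $k^{\gamma-4}$. Under either conjecture, no polynomial-time estimator therefore attains $(k^2/N)\log d$ under block isometry alone. In particular, the Lasso bound of Baldin and Berthet cannot hold in the stated generality. The standard analysis (van de Geer, 2008) uses a compatibility condition, which also involves matrices that are not supported on a small block.

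### 2.3 The hidden block problem

Both reductions pass through one intermediate problem. Let $p$ be prime, let $R$ be a coordinate space over $\mathbb F_p$ with $D$ elements, and let $L\subset R$.

**Definition 7.** Let $K\ge2$ be an integer. A matrix $P\in\mathbf R^{L\times R}$ is a *$(K,s)$-instance* if there is a subspace $V_\star\subset L$ with $s$ elements such that the unit vectors $u\propto\mathbf 1_{V_\star}$ and $v\propto\mathbf 1_{V_\star^\perp}$ satisfy:

(a) $\|P\|\le1$ and $u^\top Pv=1$;

(b) $\|(P-uv^\top)_{I\times J}\|_F\le1/K$ whenever $|I|\le Ks$ and $|J|\le KD/s$.

Condition (a) gives the exact identities $Pv=u$ and $P^\top u=v$. These let us compute affinities without knowing $V_\star$. Condition (b) will give the block isometry.

**Proposition 8.** *Suppose that the conclusion of Theorem 4 fails for some polynomial-time estimator, and let $K=\lceil24/\delta\rceil$. There is a constant $C$ such that, for every prime $p>8/\delta$ and every $s$, some randomised algorithm runs in time $O(D^C)$ and outputs $O(1)$ subspaces. On a $(K,s)$-instance, these include $V_\star$ with probability $\Omega(1)$. The implicit constants may depend on $p$ and $s$, but $C$ does not.*

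Instances come from the Fourier transform, for which indicators of subspaces are extremal in the uncertainty principle (Donoho and Stark, 1989). The orthogonality graph plays a role like that of the threshold graphs of Lin (2018).

**Lemma 9.** *For every $K$ there are $\eta>0$ and $p_0$ such that the following holds for primes $p\ge p_0$. Attach to each $a\in R$ a subspace $U(a)\ni a$. Let $\pi$ be a random bijection of $R$ such that $\pi(a)\in U(a)$ always, and $\mathbf P(\langle\pi(a),b\rangle=0)\le3/p$ whenever $b\notin U(a)^\perp$. Let $V_\star\subset L$ be a subspace of size $s\ge K$ such that*

*(i) $U(a)\subset V_\star$ for all $a\in V_\star$;*

*(ii) no other subspace $V$ of size $s$ contains $U(a)$ for $\eta s$ or more elements $a\in L$.*

*Then*
$$P_{ab}=\frac1{\sqrt D}\cdot\frac{p\,\mathbf P(\langle\pi(a),b\rangle=0)-1}{p-1},\qquad a\in L,\ b\in R,$$
*is a $(K,s)$-instance with hidden subspace $V_\star$.*

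### 2.4 Reductions and proof of the lower bound

Suppose that the conclusion of Theorem 4 fails. Take $K,C$ from Proposition 8 and $\eta,p_0$ from Lemma 9. We refute both conjectures. The prime $p$ is always larger than $p_0$, $8/\delta$ and $2/\eta$.

**Reduction from planted clique.** We label vectors with random tuples of vertices, as in the randomised graph products used by Manurangsi, Rubinstein and Schramm (2021). The dimension is chosen so that a subspace labelled entirely by clique vertices is rare, but has no competitor when it occurs.

*Construction.* Let $w=\lceil\nu^\beta\rceil$. Fix, in this order, a number $\xi\in(0,\beta/16]$, a prime $p\ge1/\xi$, an even integer $c$ with $(1-\xi^2)^{c/2}<\eta$, and a large integer $h$. Let $\lambda$ be the least multiple of $p^h$ that is at least $(8/\beta)\log_2\nu$. Choose the largest $m$ for which the number $\mathcal N$ of $h$-dimensional subspaces of $\mathbb F_p^m$ satisfies
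$$\mathcal N\le(\nu/w)^{(1-3\xi)\lambda}.$$
The two sides are then within a constant factor. Also $p^m=O(\nu^{\lambda/h})$, because $\mathcal N\ge p^{h(m-h)}$.

Label each vector of $\mathbb F_p^m$ with $\lambda/p^h$ independent uniform vertices of the graph. Two vectors are *compatible* if each vertex in the first label is equal or adjacent to each vertex in the second. An $h$-dimensional subspace is *planted* if its $\lambda$ vertices are distinct vertices of the clique. It is *dense* if a fraction at least $1-\xi^2$ of its ordered pairs are compatible. Planted subspaces are dense.

*A planted subspace has no competitor.* Fix $h$-dimensional subspaces $S\ne S'$. Condition on the location of the clique and on the labels of $S$. We claim that, over the remaining labels and the graph,
$$\mathbf P(S'\text{ is dense})\le O(3^\lambda)\,(w/\nu)^{(1-2\xi)\lambda}.\tag{1}$$

Fix the set of compatible pairs in $S'$, for which there are $O(1)$ choices. Call a vector of $S'\setminus S$ *regular* if it is incompatible with at most $\xi p^h$ vectors of $S'$. If $S'$ is dense, the labels of regular vectors have at least $(1-2\xi)\lambda$ positions in total.

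Scan these positions in a fixed order. Each holds a repeat of a vertex already scanned, a new vertex in the clique, or a new vertex outside it. Fix one of the at most $3^\lambda$ classifications, with counts $j_1,j_2,j_3$. Its probability is at most $(\lambda/\nu)^{j_1}(w/\nu)^{j_2}$.

If $j_1\ge(1-\beta/2)\lambda$, this is at most $(w/\nu)^\lambda$ for large $\nu$. Otherwise there are at least $(\beta/2-2\xi)\lambda$ new vertices. Each new vertex outside the clique must then be adjacent to at least $(\beta/2-3\xi)\lambda-1\ge\beta\lambda/4$ specified others. This requires at least $j_3\beta\lambda/8$ edges outside the clique, which has probability at most $\nu^{-j_3}$. In both cases we obtain (1).

By a union bound, given that $S$ is planted, another dense subspace exists with probability $O(3^\lambda)(w/\nu)^{\xi\lambda}=o(1)$. By Markov's inequality, for a $1-o(1)$ fraction of planted graphs this probability, over the labels alone, is at most $1/2$. By symmetry it does not depend on $S$.

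The events "$S$ is planted and no other subspace is dense" are disjoint. For such a graph, one of them therefore occurs with probability at least
$$\tfrac12(1-o(1))\,\mathcal N\,(w/\nu)^\lambda=\Omega(\nu^{-3\xi\lambda}).$$

*The instance.* Suppose that this event occurs for $S$. Let $R=\mathbb F_p^{m\times c}$, and let $L$ consist of the matrices whose columns are pairwise compatible. Put $U(a)=\{a\Lambda:\Lambda\in\mathbb F_p^{c\times c}\}$ and $\pi(a)=a\Lambda$ with $\Lambda$ uniform in $GL_c(\mathbb F_p)$. At least half of all matrices are invertible, so a nonzero linear form in $\Lambda$ vanishes with probability at most $2/p$.

The subspace $V_\star=S^c$ lies in $L$ and satisfies (i). For (ii), suppose that $|V|=p^{hc}$ and that $V$ contains $U(a)$ for at least $\eta|V|$ elements of $L$. These elements span $V$, since $\eta>1/p$. Hence $V=(S')^c$, where $S'$ is the sum of their column spaces and has dimension $h$. If $S'$ were not dense, the fraction of $V$ lying in $L$ would be at most $(1-\xi^2)^{c/2}<\eta$. So $S'=S$, and Lemma 9 applies.

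Proposition 8 now recovers $S$ with constant probability, and with it a clique of size $\lambda$. Repeat the procedure $O(\nu^{3\xi\lambda+1})$ times, and accept if such a clique is found. With high probability $G(\nu,1/2)$ contains none. The running time is
$$\nu^{(3\xi+Cc/h)\lambda+O(1)}.$$
For $\xi$ small and then $h$ large, this contradicts Conjecture 2.

**Reduction from Max-SAT.** Fix a prime $p>2^j/\eta$ with $p\equiv2\pmod3$, and then a large integer $\ell$. After adding unused variables, split the variables into $m=\nu/\ell$ blocks. An assignment is a map $\phi:[m]\to Z$, where $Z=\{0,1\}^\ell$.

*Construction.* Give the variables independent uniform weights in $[2\nu]$. By the isolation lemma (Mulmuley, Vazirani and Vazirani, 1987), with probability at least $1/2$ exactly one optimal assignment $\phi$ minimises the total weight of its true variables. Assume this. For each variable, add as many marked copies of its positive unit clause as its weight. Repeat literals so that all clauses have width $j$.

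A clause $\mathsf C$ involves a tuple of blocks $i(\mathsf C)\in[m]^j$. Its *type* records the signs of its literals, their positions within the blocks, and whether it is marked. For each type $\tau$, define a signed measure on $([m]\sqcup Z)^j$ by
$$\mu_\tau=\sum_{\mathsf C\text{ of type }\tau}\delta_{i(\mathsf C)}-\sum_{\mathsf C\text{ of type }\tau}\delta_{\phi(i(\mathsf C))}.$$
The second sums are $O(1)$ tables, each with $O(1)$ polynomially bounded entries. As in Williams (2005), we guess these counts, which succeeds with probability $\nu^{-O(1)}$. The tables determine both the number of satisfied unmarked clauses and the weight. Thus $\phi$ is the only assignment with these tables.

Let $R=\mathbb F_p^{[m]\sqcup Z}$, with coordinatewise multiplication. View $a\in R$ as a function, and let $a_*$ denote the pushforward of measures on $j$-tuples. Set
$$L=\{a:a_*\mu_\tau=0\text{ for all }\tau\},\qquad V_\star=\{a:a_i=a_{\phi(i)}\text{ for all }i\in[m]\}.$$
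Take $U(a)=\operatorname{span}(\mathbf1,a,a^2,a^3)$ and $\pi(a)=(a+\zeta\mathbf1)^3$ with $\zeta$ uniform in $\mathbb F_p$. Cubing is a bijection of $\mathbb F_p$. If $b\notin U(a)^\perp$, then $\langle\pi(a),b\rangle$ is a nonzero polynomial in $\zeta$ of degree at most 3. Clearly $V_\star\subset L$ and (i) holds.

*Verification of (ii).* Suppose that $|V|=p^{|Z|}$ and that $V$ contains $U(a)$ for at least $\eta|V|$ elements of $L$. We use that a nonzero polynomial of degree $e$ vanishes on at most a fraction $e/p$ of the points.

For each linear form $f$ vanishing on $V$, the polynomial $f(a^2)$ vanishes on a fraction at least $\eta>2/p$ of $V$, hence identically. So $V$ is closed under squares, and therefore under products. As it contains $\mathbf1$, it consists of the functions constant on the classes of a partition of $[m]\sqcup Z$ into $|Z|$ classes. Let $\chi$ send each coordinate to its class.

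Suppose that $\chi_*\mu_\tau\ne0$. Divide it by the greatest common divisor of its values to get $\mu'\not\equiv0\pmod p$. If $y\circ\chi\in L$, then
$$\sum_{z_1,\dots,z_j}\mu'(z_1,\dots,z_j)\,y_{z_1}y_{z_2}^2\cdots y_{z_j}^{2^{j-1}}=0,$$
where the sum is over tuples of classes. Distinct tuples give distinct monomials. So at most a fraction $2^j/p<\eta$ of $V$ lies in $L$, a contradiction.

Hence $\chi_*\mu_\tau=0$ for all $\tau$. Every block occurs in a clause, so every class contains an element of $Z$, and therefore exactly one. The partition thus defines an assignment with the same tables as $\phi$. This assignment is $\phi$, and $V=V_\star$.

Lemma 9 and Proposition 8 now recover $\phi$ with constant probability. Repeating $\nu^{O(1)}$ times and keeping the best assignment solves Max-SAT in time $p^{C\nu/\ell}\nu^{O(1)}$. For large $\ell$, this contradicts Conjecture 3. ∎

## 3. Concluding remarks

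Block isometry determines the statistical difficulty of matrix logistic regression. Under either conjecture, it gives no guarantee for efficient estimation, however small the isometry constant. Positive results need more from the design, such as a compatibility condition for the vectorised problem.

The same lower bound, with an extra factor $1-\delta$, holds for the prediction loss $N^{-1}\sum_\Omega(X_i^\top(\hat\Theta-\Theta_\star)X_j)^2$ of estimators with $\|\hat\Theta\|_{0,0}\le k$. We make no claim about unrestricted predictors. As in Zhang, Wainwright and Jordan (2014), the design is part of the hard instance.

Two questions remain open. The first is whether Theorem 4 holds for rank one. Our rank depends on $\delta$, $\varepsilon$ and the degree of the estimator's running time. The second is whether polynomial-time hardness of planted clique, or $\mathsf{NP}\not\subset\mathsf{BPP}$, would suffice. Our reductions save only an arbitrarily large constant factor in the exponent of exhaustive search, which is why they need Conjecture 2 or 3.

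## Appendix A. Proofs

### A.1 Proof of Lemma 9

Let $\omega=e^{2\pi i/p}$. We have $P_{ab}=\mathbb E[D^{-1/2}\omega^{\langle z\pi(a),b\rangle}]$, with $z$ uniform in $\mathbb F_p\setminus\{0\}$. Thus $P$ is an average of submatrices of unitary matrices, and $\|P\|\le1$.

Call $a$ and $b$ *adjacent* if $b\in U(a)^\perp$. Adjacent pairs have $P_{ab}=D^{-1/2}$, and the others have $|P_{ab}|\le2D^{-1/2}/(p-1)$. By (i), $P$ agrees with $uv^\top$ on $V_\star\times V_\star^\perp$. This proves (a).

For (b), enlarge $J$ so that $|J|=KD/s$. Put $\xi=K^{-4}/4$ and $\eta=\xi^2/2$. Let $H$ be the set of $a\in L\setminus V_\star$ with at least $\xi|J|$ neighbours in $J$. We show below that $|H|<\xi s$. Each $b\notin V_\star^\perp$ has at most $s/p$ neighbours in $V_\star$, so this gives
$$\|(P-uv^\top)_{I\times J}\|_F^2\le\frac{4K^2}{(p-1)^2}+\frac Kp+\xi K^2+\xi K\le K^{-2}$$
for large $p$. Suppose then, for a contradiction, that $|H|\ge\xi s$.

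*Step 1: few vectors are orthogonal to much of $J$.* Let $f(x)$ be the fraction of $J$ orthogonal to $x$. The number $(pf(x)-1)/(p-1)$ is the average, over $z\ne0$, of the Fourier coefficients at $zx$ of the uniform distribution on $J$. Jensen's inequality and Parseval's identity give
$$\sum_{x\in R}\Big(\frac{pf(x)-1}{p-1}\Big)^2\le\frac D{|J|}\le s.$$
So $\Sigma=\{x:f(x)\ge\xi^2/32\}$ satisfies $|\Sigma|\le2^{12}\xi^{-4}s$, provided that $p-1\ge64/\xi^2$.

*Step 2: dependent random choice* (see Fox and Sudakov, 2011). Call an ordered pair in $H$ *bad* if it has fewer than $\xi^2|J|/32$ common neighbours in $J$. Let $H_0\subset H$ be the neighbourhood of a uniform $b\in J$. Then $\mathbb E|H_0|^2\ge\xi^2|H|^2$, while $H_0$ contains on average at most $\xi^2|H|^2/32$ bad pairs. Hence some $b$ satisfies
$$|H_0|^2-16\,\#\{\text{bad pairs in }H_0\}\ge\xi^2|H|^2/2.$$
Let $H_1$ consist of the elements of $H_0$ with at most $|H_0|/4$ bad partners in $H_0$. Then $|H_1|\ge\frac34|H_0|\ge\eta s$. For any $a,a'\in H_1$, at least $|H_0|/2$ elements $a''\in H_0$ form a bad pair with neither.

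Let $\mathcal C=\bigcup_{a\in H_1}U(a)$. This set is closed under multiplication by scalars. For $x\in U(a)$, $x'\in U(a')$ and $a''$ as above, both $x-a''$ and $x'-a''$ lie in $\Sigma$. So $x-x'$ is a difference of two elements of $\Sigma$ in at least $|H_0|/2$ ways. It follows that
$$|\mathcal C+\mathcal C|\le2|\Sigma|^2/|H_0|\le2^{26}\xi^{-10}s\le\Gamma|\mathcal C|,\qquad\Gamma=2^{27}\xi^{-12}.$$

*Step 3: $\mathcal C+\mathcal C$ is a subspace.* We use a dichotomy familiar from sum-product estimates (Bourgain, Katz and Tao, 2004). Write $i\mathcal C$ for the $i$-fold sumset. Plünnecke's inequality (Tao and Vu, 2006, Chapter 6) states that $|2\mathcal C|\le\Gamma|\mathcal C|$ implies $|4\mathcal C|\le\Gamma^4|\mathcal C|$.

If $x\in3\mathcal C\setminus2\mathcal C$, then the $p$ sets $zx+\mathcal C$, $z\in\mathbb F_p$, are disjoint subsets of $4\mathcal C$. This is impossible when $p>\Gamma^4$. Hence $3\mathcal C=2\mathcal C$, and $V=2\mathcal C$ is a subspace.

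The ratio $|V|/s$ is a power of $p$ between $\eta$ and $2^{26}\xi^{-10}$, so it equals 1. By (ii), $V=V_\star$. But $V$ contains the nonempty set $H_1$, which is disjoint from $V_\star$. ∎

### A.2 Rank-one measurements

Fix a $(K,s)$-instance. From now on, implicit constants may depend on $p$, $s$ and $\delta$. For $B,B'\in\mathbf R^{L\times R}$, put
$$\Psi(B,B')=\big(\operatorname{Tr}BB'^\top\big)^2-\operatorname{Tr}\big((BB'^\top)^2\big).$$
This vanishes when $B'$ has rank one, so (b) makes $\Psi(B,P)$ small for sparse $B$. We will realise the quadratic form $\|B\|_F^2+\Psi(B,P)$ by measurements whose values at $uv^\top$ are known. The model allows only measurements of the form $x^\top\Theta x'$, so we first lift $B$ to a larger matrix.

Colour $L$ at random with $s$ colours, as in Alon, Yuster and Zwick (1995). With probability $s!/s^s$, the elements of $V_\star$ receive distinct colours. Assume this, and let $\Pi_i$ be the coordinate projection onto colour $i$.

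Let $t$ be the least power of two with $t\ge s$, and take orthonormal vectors $o_1,\dots,o_s\in\{\pm t^{-1/2}\}^t$. For a power of two $q$, let $O$ be a symmetric orthogonal $q\times q$ matrix with entries $\pm q^{-1/2}$. Both come from Sylvester's Hadamard matrices. Define
$$\mathcal E(B)=\sum_{i=1}^s(\Pi_iB)\otimes o_i^\top,\qquad\mathcal J(B)=\frac1{\sqrt2}\begin{pmatrix}0&\mathcal E(B)\\\mathcal E(B)^\top&0\end{pmatrix},\qquad\mathcal H(B)=\mathcal J(B)\otimes\frac O{\sqrt q}.$$
These maps are isometries for the Frobenius norm, and
$$\mathcal E(B)\mathcal E(B')^\top=\sum_i\Pi_iBB'^\top\Pi_i.\tag{2}$$
The matrix $\theta=\mathcal H(uv^\top)$ is symmetric, of order $O(qD)$ and of rank at most $2sq$.

**Lemma 10.** *If $q$ is a large enough constant, one can sample in polynomial time, from $P$ and the colouring, a triple $(x,x',y)$ with $\|x\|,\|x'\|=O(\sqrt D)$ and $x^\top\theta x'=y\in\{0,\sqrt3\}$, such that for every symmetric $A$,*
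$$\big|\mathbb E(x^\top Ax')^2-\|A\|_F^2-\Psi(\mathcal H^*A,P)\big|\le\tfrac\delta4\|A\|_F^2.$$

*Proof.* Decompose $A=\bar A\otimes O/\sqrt q+A^\circ$, where every $q\times q$ block of $A^\circ$ is orthogonal to $O$. Put $B=\mathcal H^*A=\mathcal J^*\bar A$. The blocks of $A^\circ(I\otimes O)$ have trace zero.

Let $\alpha_1,\dots,\alpha_q$ be a uniformly random orthonormal basis of $\mathbf R^q$. For a matrix $T$ of trace zero,
$$\mathbb E(\alpha_1^\top T\alpha_1)^2\le\frac{2\|T\|_F^2}{q^2},\qquad\mathbb E(\alpha_1^\top T\alpha_2)^2=\frac{\|T\|_F^2/q-\mathbb E(\alpha_1^\top T\alpha_1)^2}{q-1}.\tag{3}$$
We construct three measurements. In each, $g$ and $g'$ are independent sign vectors of the appropriate lengths. In this proof, the constants in error terms do not depend on $q$.

*First measurement.* This is the trace estimator of Hutchinson (1990), which is exact on diagonal matrices. Let $W=\mathcal E(P)\otimes O/\sqrt q$. By (2), $\|W\|\le q^{-1/2}$. Take $x=(g,0)$ and $x'=(0,\sqrt2W^\top g)$.

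Then $x^\top Ax'=g^\top Fg$, where $F=\sqrt2A_{12}W^\top$ and $A_{12}$ is the upper right block of $A$. The mean is $\operatorname{Tr}F=\operatorname{Tr}BP^\top$. The variance is at most $2\|F\|_F^2\le2\|A\|_F^2/q$.

For $A=\theta$, equation (2), the identity $Pv=u$ and the distinct colours give $F=\operatorname{diag}(u_a^2)\otimes I_q/q$. So $x^\top\theta x'=1$ for every $g$.

*Second measurement.* Take $x=g\otimes\alpha_1$ and $x'=q\,g'\otimes O\alpha_2$. This vanishes on $\bar A\otimes O$, and in particular on $\theta$. By (3), its second moment is $(1+O(1/q))\|A^\circ\|_F^2$.

*Third measurement.* Let $\mathcal M(\bar A)$ be the block diagonal matrix with the three blocks
$$\bar A-\mathcal J(B),\qquad B(I-P^\top P)^{1/2},\qquad(BP^\top-PB^\top)/\sqrt2.$$
By (a), all three vanish when $A=\theta$. Adding their squared norms gives
$$\|\mathcal M(\bar A)\|_F^2=\|\bar A\|_F^2-\operatorname{Tr}\big((BP^\top)^2\big)\le2\|\bar A\|_F^2.$$
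Since $\bar A$ is symmetric,
$$B=\sqrt2\sum_i\Pi_i\bar A_{12}(I\otimes o_i),\qquad B^\top=\sqrt2\sum_i(I\otimes o_i)^\top\bar A_{21}\Pi_i.$$
Therefore $\mathcal M(\bar A)=\sum_{i\le e}U_i^\top\bar AV_i$ for explicit matrices $U_i,V_i$, where $e$, $\|U_i\|$ and $\|V_i\|$ are bounded in terms of $s$. For $q\ge e$, take
$$x=\sum_{i\le e}U_ig\otimes\alpha_i,\qquad x'=\sqrt q\sum_{i\le e}V_ig'\otimes O\alpha_i.$$
Then $x^\top Ax'=g^\top\mathcal M(\bar A)g'+x^\top A^\circ x'$, which vanishes for $A=\theta$. The first term has second moment $\|\mathcal M(\bar A)\|_F^2$. The second is a sum of $e^2$ terms, each with second moment $O(1/q)\|A^\circ\|_F^2$ by (3).

The three second moments add up to $\|A\|_F^2+\Psi(B,P)+O(q^{-1/2})\|A\|_F^2$. Choose one of the measurements uniformly at random and multiply $x'$ by $\sqrt3$. ∎

### A.3 Proof of Proposition 8

Fix $q$ as in Lemma 10. Put $r=2sq$ and $d=D^{\lceil3/\varepsilon\rceil}$, so that $k\ge D^3$ and $d/k\ge D^3$. By assumption, for large $d$ the estimator has risk below $(1-\delta)\rho^2$ for every design and matrix with the properties listed in Theorem 4. Bounded $D$ can be handled by exhaustive search, so limits below are as $D\to\infty$.

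*Step 1: the parameter.* The coordinates of $\theta$ are indexed by $L\times[q]$ and $R\times[t]\times[q]$. Replace each coordinate of the first kind by $\lfloor k/(2sq)\rfloor$ coordinates of $\mathbf R^d$, and each of the second kind by $\lfloor ks/(2Dtq)\rfloor$ coordinates. Use disjoint sets, which needs at most $kD\le d$ coordinates. Let $E$ be the matrix whose orthonormal columns are the normalised indicators of these sets, and put
$$\Theta_\star=\rho E\theta E^\top.$$
Then $\|\Theta_\star\|_{0,0}\le k$, $\operatorname{rank}\Theta_\star\le r$ and $\|\Theta_\star\|_F=\rho$. Each $a\in L$ now owns a group of at least $k/(4s)$ coordinates, and each $b\in R$ a group of at least $ks/(4D)$.

*Step 2: $\Psi$ is small on block-sparse matrices.* Let $\Theta\in\mathbf S^d$ be supported on $T\times T$ with $|T|\le k/\delta$, and let $B=\mathcal H^*(E^\top\Theta E)$. Let $f_a$ and $f'_b$ be the fractions of the groups of $a$ and $b$ that lie in $T$. Since $K\ge4/\delta$, we have $\sum_af_a\le Ks$ and $\sum_bf'_b\le KD/s$. So $f$ and $f'$ are convex combinations of indicators of sets allowed in (b). With $F=\operatorname{diag}(\sqrt{f_a})$ and $F'=\operatorname{diag}(\sqrt{f'_b})$, this gives
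$$\|F(P-uv^\top)F'\|_F\le1/K.$$

The matrix $E\mathcal H(e_ae_b^\top)E^\top$ has norm one. Its entries have constant modulus on the two rectangles formed by the groups of $a$ and $b$, and vanish elsewhere. By the Cauchy–Schwarz inequality on these rectangles, $B=FB_0F'$ with $\|B_0\|_F\le\|\Theta\|_F$.

Now $\Psi(B,P)=\Psi(B_0,FPF')$. The quadratic form $\Psi(B_0,\cdot)$ vanishes at $Fuv^\top F'$, and its bilinear form has norm at most $2\|B_0\|_F^2$. Hence
$$|\Psi(B,P)|\le2\Big(\frac2K+\frac1{K^2}\Big)\|\Theta\|_F^2\le\frac\delta4\|\Theta\|_F^2.\tag{4}$$

*Step 3: the design.* Let $n_1=\lfloor\sqrt{N/2}\rfloor$, $N_2=N-n_1^2$ and $Q=EE^\top$. The set $\Omega$ has two parts.

The first part is a complete bipartite graph on $n_1+n_1$ vertices. Draw independent sign vectors $g_1,\dots,g_{n_1}\in\mathbf R^d$, forming the columns of a matrix $G$. The covariates on the two sides are $(I-Q)g_i$ and $(I+(\sqrt2-1)Q)g_i$, all multiplied by $(N/n_1^2)^{1/4}$. Their entries are at most $2^{5/4}+o(1)<3$ in modulus. The affinities under $\Theta_\star$ are zero.

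This part contributes $n_1^{-2}\|G^\top\tilde\Theta G\|_F^2$ to the average in Definition 1, where
$$\tilde\Theta=(I-Q)\Theta\big(I+(\sqrt2-1)Q\big),\qquad\|\tilde\Theta\|_F^2=\|\Theta\|_F^2-\|E^\top\Theta E\|_F^2.$$
The row and column spaces of $\tilde\Theta$ lie in $\mathbf R^T+\operatorname{range}E$, which has dimension $O(k)$.

On a fixed subspace of dimension $i$, the map $G^\top/\sqrt{n_1}$ preserves squared norms up to a factor $1\pm\xi$, for $\xi\in(0,1)$, with probability at least $1-2\exp(C_1i-c_1\xi^2n_1)$. Here $C_1,c_1>0$ are absolute constants (Vershynin, 2012, Theorem 5.39). Since $n_1/(k\log d)\to\infty$, we may take a union bound over $T$. With probability $1-o(1)$, the contribution is then $(1+o(1))\|\tilde\Theta\|_F^2$, uniformly in $\Theta$.

The second part is a matching with $N_2\ge N/2$ pairs. For each pair, draw $(x,x',y)$ independently from Lemma 10. Use the covariates $Ex$ and $Ex'$, both multiplied by $(N/N_2)^{1/4}$. Their entries are $O(D/\sqrt k)=o(1)$. The affinity under $\Theta_\star$ is the known number $(N/N_2)^{1/2}\rho y\le\sqrt6\rho$.

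The empirical second moment matrix of $x\otimes x'$ has expected squared Frobenius error $O(D^4/N_2)=o(1)$. By Lemma 10 and (4), with probability $1-o(1)$ this part contributes $\|E^\top\Theta E\|_F^2$, up to an error $(\delta/2+o(1))\|\Theta\|_F^2$, uniformly in $\Theta$.

Adding the two parts, $\Delta_{\Omega,k/\delta}(\mathbb X)\le\delta/2+o(1)$ with probability $1-o(1)$.

*Step 4: simulation and decoding.* All affinities are known, so we can sample $Y$ and run the estimator. We compute real numbers to within $d^{-C'}$, for a large constant $C'$ depending only on $\varepsilon$. This changes the isometry constant by $o(1)$ and the affinities by $o(\rho)$. It changes the law of $Y$ by $o(1)$ in total variation.

By Markov's inequality, $\|\hat\Theta-\Theta_\star\|_F^2\le(1-\delta/2)\rho^2$ with probability at least $\delta/2-o(1)$. On this event, the cosine of the angle between $\hat\Theta$ and $\Theta_\star$ is at least $\gamma=\sqrt{\delta/2}$. Thus
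$$\hat B=\mathcal H^*(E^\top\hat\Theta E)/\|\hat\Theta\|_F\quad\text{satisfies}\quad\|\hat B\|_F\le1,\quad u^\top\hat Bv\ge\gamma.$$

Let $\hat I$ be the set of $a\in L$ whose row $\hat B_a$ has norm at least $\gamma/(2\sqrt s)$. Then $|\hat I|\le4s/\gamma^2=O(1)$. Moreover,
$$\gamma\sqrt s\le\sum_{a\in V_\star}\|\hat B_a\|\le\frac{\gamma\sqrt s}2+|\hat I\cap V_\star|^{1/2}.$$
So $|\hat I\cap V_\star|\ge\delta s/8>s/p$, and $\hat I\cap V_\star$ spans $V_\star$. We output the spans of all subsets of $\hat I$.

Including the colouring, the success probability is $\Omega(1)$. Every step takes time polynomial in $d$, with a degree that depends only on $\varepsilon$, the estimator and the algorithms computing $k,N,\rho$. We impose the same time limit on inputs that are not instances. ∎
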